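\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin}}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\dd}{\mathbf d}
\newcommand{\rr}{\mathbf r}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title[Power semigroups of inverse semigroups: beyond singletons]
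{Isomorphisms of power semigroups \\ of inverse semigroups: beyond singletons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP(S)$ be the semigroup of non-empty subsets of a semigroup $S$. Liu and Tringali proved that, for inverse semigroups $H$ and $K$, an isomorphism $\Phi\colon\PP(H)\to\PP(K)$ acts on singletons as an isomorphism $g\colon H\to K$. We study the action of $\Phi$ on all the other sets, assuming only that $H$ is inverse.

We prove that $\Phi(X)$ and $g[X]$ generate the same order ideal for every $X$, and are equal when $X$ is an order ideal, unless $H$ has a subgroup of order $3$, $4$, or $5$ in an explicitly described position. Every such subgroup does produce an exception. For a class of inverse monoids that includes the symmetric, free, polycyclic, and finite aperiodic ones, we obtain $\Phi(X)=g[X]$ for all $X$. This last statement is false for inverse monoids in general, and we determine the varieties in which it holds. Partial analogues are proved for finitary power semigroups.
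\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \evid{large power semigroup} $\PP(S)$ of a semigroup $S$ is the family of its non-empty subsets with the product $XY:=\{xy:x\in X,\ y\in Y\}$. Its finite members form the \evid{finitary power semigroup} $\Pf(S)$. An isomorphism $g\colon H\to K$ gives rise to isomorphisms
\[
X\mapsto g[X]:=\{g(x):x\in X\}
\]
of both structures, which we call \evid{induced}. There are three increasingly demanding ways of asking for a converse.

\begin{problem}\label{prob}
Let $\Phi\colon\PP(H)\to\PP(K)$ be an isomorphism.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Is $H$ isomorphic to $K$?
\item Is there an isomorphism $g\colon H\to K$ with $\Phi(\{x\})=\{g(x)\}$ for all $x\in H$?
\item If so, how is $\Phi(X)$ related to $g[X]$ for an arbitrary $X$? In particular, is $\Phi$ induced?
\end{enumerate}
\end{problem}

Part (i) is the problem of Tamura and Shafer \cite{TS}. Part (ii) is Kobayashi's problem. It was answered positively for semilattices by Kobayashi \cite{Ko}, for Clifford semigroups by Gan and Zhao \cite{GZ}, and for inverse semigroups by Liu and Tringali \cite{LT}, whose work is our starting point. Since then, Li, Tringali, and Wang \cite{LTW} have settled (ii) for cancellative semigroups, and Damele and Loi \cite[Theorem A]{DL} have settled (i) for all monoids. The latter theorem also identifies the images of regular singletons, of submonoids, and of the pairs $\{1,a\}$ with $a$ a non-unit.

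Work on (iii) and its variants has concentrated on groups and numerical semigroups. Byrd, Lloyd, Pedersen, and Stepp \cite{B77,B78} treated $\Pf(G)$ for periodic locally cyclic and locally dihedral groups; the anomalous orders $3$, $4$, and $5$ already occur there. The analogue for the monoid of finite subsets containing the identity was solved by Rago \cite{Ra} for finite abelian groups and by Peng, Liu, and Lu \cite{PLL} for all groups. Tringali and Wen \cite{TW} proved that the large power semigroup of a numerical semigroup has no non-trivial automorphism, and conjectured that all automorphisms of $\PP(\mathbb Z)$ are induced.

Here we take up (iii) for inverse semigroups. Such a semigroup carries a natural partial order, and we write $X\dn$ for the order ideal generated by a subset $X$. Call a subgroup $G$ of $H$, with identity $e$, \evid{exceptional} if $|G|\in\{3,4,5\}$, the set $H\setminus G$ is empty or an ideal, and there is no idempotent $f<e$ for which $x\mapsto xf$ is injective on $G$. Our main result, Theorem~\ref{thm:main}, shows that if $H$ is an inverse semigroup without exceptional subgroups and $K$ is arbitrary, then $g$ exists and
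\[
\Phi(X)\dn=g[X]\dn\quad\text{for all }X\in\PP(H),
\qquad
\Phi(X)=g[X]\quad\text{for all order ideals }X.
\]
It also shows that both identities fail, for a suitable $\Phi$, whenever $H$ has an exceptional subgroup.

In Theorem~\ref{thm:monoids} we deduce that $\Phi$ is induced for many inverse monoids $H$, among them every symmetric inverse monoid and every inverse monoid with no non-trivial subgroup and no bicyclic subsemigroup. One might expect this for all inverse monoids without exceptional subgroups, but it is false: any non-trivial group, and also the bicyclic monoid, leads to a counterexample (Proposition~\ref{prop:counter}). Corollary~\ref{cor:varieties} determines the varieties of inverse monoids for which all isomorphisms are induced, and Corollary~\ref{cor:semilattices} describes all isomorphisms in Kobayashi's original setting of semilattices. We do not obtain a necessary and sufficient condition for a single inverse monoid to admit only induced isomorphisms, and the finitary results of Section~\ref{sec:finitary} require additional hypotheses.

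\section{Preliminaries}\label{sec:prelim}

Our reference for semigroup theory is \cite{Ho}. In an inverse semigroup $S$, with semilattice of idempotents $\EE(S)$, we put $\dd(x):=x^{-1}x$ and $\rr(x):=xx^{-1}$. The natural order is given by
\[
x\le y\iff x=y\,\dd(x)\iff x=\rr(x)\,y\iff x\in y\,\EE(S)\iff x\in\EE(S)\,y .
\]
Thus $X\dn=X\EE(S)$, and $X$ is an \evid{order ideal} if $X=X\dn$. We have $\dd(xy)\le\dd(y)$ and $\rr(xy)\le\rr(x)$, and $x<y$ implies $\dd(x)<\dd(y)$. Two sets that generate the same order ideal have the same maximal elements. If $e=\dd(s)$, then
\begin{equation}\label{eq:corner}
s\le x\iff s^{-1}xe=e,
\end{equation}
since the equality on the right gives $s=\rr(s)xe$. We need the following results of Liu and Tringali.

\begin{theorem}[{\cite[Theorem 4.5 and Corollary 5.3]{LT}}]\label{thm:LT}
Let $H$ be an inverse semigroup.
\begin{enumerate}[label=\textup{(\roman*)}]
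\item For every semigroup $K$ and isomorphism $\Phi\colon\PP(H)\to\PP(K)$, there is an injective homomorphism $g\colon H\to K$ with $\Phi(\{x\})=\{g(x)\}$ for all $x\in H$.
\item For every inverse semigroup $K$ and isomorphism $\Phi\colon\Pf(H)\to\Pf(K)$, there is an isomorphism $g\colon H\to K$ with the same property.
\end{enumerate}
\end{theorem}

Let $\DD$ be $\PP(S)$ or $\Pf(S)$; unless stated otherwise, it is $\PP(S)$. We denote by $\Gamma$ the group of automorphisms of $\DD$ that fix every singleton. A set $X\in\DD$ is \evid{fixed} if $\Phi(X)=X$ for all $\Phi\in\Gamma$. Products of fixed sets are fixed. A subsemigroup $T$ of $S$ is \evid{invariant} if $\Gamma$ preserves $\DD\cap\PP(T)$, in which case results about $T$ may be applied to the restrictions of the members of $\Gamma$. For example, $eSe$ is invariant for every $e\in\EE(S)$, because $X\subseteq eSe$ if and only if $eXe=X$.

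\section{Singletons and inverse subsemigroups}\label{sec:fixed}

We first check that the map $g$ in Theorem~\ref{thm:LT}(i) is surjective. This can also be derived from \cite[Theorem A]{DL}, but there is a short direct argument. It uses the familiar device of deleting a point from a power of a set (cf.\ \cite[Lemma 2.2]{TW}).

\begin{lemma}\label{lem:one}
Let $S$ and $T$ be monoids and $\Phi\colon\PP(S)\to\PP(T)$ an isomorphism. If $1\in X$ and $\Phi(X)=\{k\}$, then $X=\{1\}$.
\end{lemma}

\begin{proof}
Suppose $X\ne\{1\}$. For $n\ge1$ we then have $X^n\neq\{1\}$, so $k^n\ne1$. Put
\[
R:=\{1,k,k^2,\dots\},\qquad N:=\Phi^{-1}(R),\qquad M:=\textstyle\bigcup_{n\ge0}X^n .
\]
From $XM=M$ we get $k\Phi(M)=\Phi(M)$, hence $R\Phi(M)=\Phi(M)$ and $N\subseteq NM=M$. Pick $m\in N\setminus\{1\}$, and let $j\ge1$ be least with $m\in X^j$. As $N^2=N$, we have $\{1,m\}N=N$. So $Q:=\Phi(\{1,m\})$ satisfies $QR=R$, which forces $1\in Q\subseteq R$.

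Take $n\ge2j$ so large that multiplication by $k$ is injective on $k^nR$, and let $Y:=X^n\setminus\{m\}$. Both $YX$ and $Y\{1,m\}$ contain $Y$ and $m$, hence contain $X^n\supseteq mX\cup\{m^2\}$. Therefore $YX=X^{n+1}$ and $Y\{1,m\}=X^n\{1,m\}$. It follows that
\[
\Phi(Y)k=\{k^{n+1}\}\quad\text{and}\quad \Phi(Y)\subseteq\Phi(Y)Q=k^nQ\subseteq k^nR .
\]
Thus $\Phi(Y)=\{k^n\}=\Phi(X^n)$, although $Y\ne X^n$.
\end{proof}

\begin{proposition}\label{prop:onto}
The homomorphism $g$ in Theorem~\ref{thm:LT}(i) is an isomorphism.
\end{proposition}

\begin{proof}
Let $k\in K$ and $X:=\Phi^{-1}(\{k\})$. Take $x,y\in X$ and put $e:=\dd(x)$. The map $\Phi$ restricts to an isomorphism $\PP(eHe)\to\PP(g(e)Kg(e))$. The set $x^{-1}Xe\subseteq eHe$ contains $e$ and is mapped to a singleton, so it equals $\{e\}$ by Lemma~\ref{lem:one}. Hence $x\le y$ by \eqref{eq:corner}. Symmetrically $y\le x$, so $X=\{x\}$ and $k=g(x)$.
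\end{proof}

After composing with the isomorphism induced by $g^{-1}$, we may therefore study $\Gamma$ in place of arbitrary isomorphisms. For submonoids and $\DD=\PP(S)$, the next result is contained in \cite[Theorem A]{DL}, where a similar absorption argument is used.

\begin{proposition}\label{prop:subs}
Let $S$ be an inverse semigroup and let $\DD$ be $\PP(S)$ or $\Pf(S)$. Every inverse subsemigroup $M\in\DD$ is fixed, and every subgroup $G\in\DD$ is invariant.
\end{proposition}

\begin{proof}
Let $\Phi\in\Gamma$. Suppose first that $M=\{e,f\}$ for idempotents $f<e$. The monoid $T:=\{t\in eSe:tf=f\}$ is invariant and has zero $f$. On $\DD\cap\PP(T)$, left multiplication by $M$ is the map $X\mapsto X\cup\{f\}$, whose fibres have at most two elements. The same then holds for left multiplication by the idempotent $N:=\Phi(M)\ne\{e\}$. Its fibre over $N$ contains $N$ and all the sets $\{e\}\cup B$ with $B\subseteq N$, so $N=\{e,n\}$ for some $n\neq e$. If $n^2=e$, this fibre would also contain $\{n\}$. Hence $n^2=n$ and $Nn=\{n\}$. Applying $\Phi^{-1}$ gives $\{n,f\}=\{n\}$, so $N=M$.

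In general, a set $M$ is fixed as soon as one of the conditions
\[
\text{(A)}\ \ \Phi(M)M=M\Phi(M)=\Phi(M),\qquad\qquad \text{(B)}\ \ \Phi(M)M=M\Phi(M)=M
\]
holds for all $\Phi\in\Gamma$. Indeed, applying $\Phi$ to either condition for $\Phi^{-1}$ yields the other condition for $\Phi$. By symmetry, it is enough to compute $\Phi(M)M$ in each of the following cases.

If $M$ is a subsemilattice with greatest element $e$, then $M\{e,f\}=M$, and so $\Phi(M)\{e,f\}=\Phi(M)$, for all $f\in M$. Taking the union over $f$ gives (A). If $M$ is any subsemilattice, it follows that $\Phi(M)e=\Phi(Me)=Me$ for all $e\in M$, which gives (B). If $M$ is any inverse subsemigroup, then $Mx=M\dd(x)$, and so $\Phi(M)x=\Phi(M)\dd(x)$, for all $x\in M$. Hence
\[
\Phi(M)M=\Phi(M)\EE(M)=\Phi(M\EE(M))=\Phi(M),
\]
which gives (A). Finally, if $G$ has identity $e$, then $X\subseteq G$ if and only if $Xe=X$ and $XG=G$.
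\end{proof}

\section{Markers}\label{sec:markers}

The proof of the main theorem will leave us with certain subgroups, which must be handled separately. In this auxiliary section, $S=G$ is a non-trivial group, $\DD=\PP(G)$, and $\Phi\in\Gamma$. Put $C:=G\setminus\{1\}$ and $X^*:=G\setminus X^{-1}$, so that
\begin{equation}\label{eq:dual}
1\notin XY\iff Y\subseteq X^*\iff X\subseteq Y^* .
\end{equation}
Products of this kind, and complements of singletons, are used for finite groups in \cite{Ra} and \cite[Section 4]{PLL}. We use them to single out some inclusions that $\Phi$ must respect.

\begin{definition}
A non-empty set $F$ is a \evid{left marker} of $X\subseteq G$ if $\{h\in G:hF\subseteq X\}=\{1\}$. \evid{Right markers} are defined with $Fh$ in place of $hF$.
\end{definition}

A marker of $X$ is contained in $X$. By \eqref{eq:dual}, $F$ is a left marker of $X$ if and only if $FX^*=C$.

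\begin{proposition}\label{prop:markers}
The map $\Phi$ preserves finite cardinalities, and $\Phi(C)=Cz$ for some $z\in G$. If $F$ is a left (right) marker of $X$, then $\Phi(F)$ is a left (right) marker of $\Phi(X)$.
\end{proposition}

\begin{proof}
Write $X\preceq Y$ if some left translate of $X$ lies in $Y$. This holds if and only if $XZ=G$ implies $YZ=G$ for all $Z\in\PP(G)$. Necessity is clear. For sufficiency we may assume $Y\ne G$; then $YY^*\ne G$, so $1\notin hXY^*$ for some $h$, that is, $hX\subseteq Y$. As $G$ is fixed, $\Phi$ preserves $\preceq$, and likewise its right-handed version.

A set has at least $n$ elements if and only if it is the top of a strictly increasing $\preceq$-chain of $n$ sets. The translates of $C$ are the $\preceq$-greatest proper subsets of $G$. This proves the first sentence.

Let $FX^*=C$. Then also $XX^*=C$, so $\Phi(X)\Phi(X^*)=Cz$, and \eqref{eq:dual} gives $\Phi(X^*)z^{-1}\subseteq\Phi(X)^*$. On the other hand, $X\Phi^{-1}(\Phi(X)^*)\ne G$, so a right translate of $\Phi^{-1}(\Phi(X)^*)$ lies in $X^*$. Hence there is $h\in G$ with
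\[
\Phi(X^*)z^{-1}h\subseteq\Phi(X)^*h\subseteq\Phi(X^*).
\]
Multiplying on the left by $\Phi(X)$ gives $Ch\subseteq Cz$. So $h=z$ and $\Phi(X^*)=\Phi(X)^*z$, whence $\Phi(F)\Phi(X)^*=C$. Right markers are treated symmetrically.
\end{proof}

\begin{lemma}\label{lem:outside}
Let $L$ be a subgroup of $G$, and let $c\in G\setminus L$ be such that $c^2\ne1$ and $\{1,c\}$ is fixed. If $A\in\Pf(L)$ and $Ah\ne A$ for all $h\ne1$, then $A$ is fixed.
\end{lemma}

\begin{proof}
We may assume $|A|\ge2$. Since the hypotheses pass to $a^{-1}A$ for each $a\in A$, it suffices to show that $1\in A$ implies $1\in\Phi(A)$. Put $B:=A\cup\{c\}$. A right translate of $A$ lies in a single right coset of $L$, so $A$ is a right marker of $B$.

Let $P:=\{1,c\}$ if $c^2\notin A$, and $P:=\{1,c\}^2$ otherwise. This fixed set is also a right marker of $B$. Indeed, suppose $Ph\subseteq B$. If $h\in A$, then $ch\notin L$, so $ch=c$ and $h=1$. The alternative $h=c$ is impossible, as $c^2\notin B$ in the first case and $c^3\notin B$ in the second. Hence $\Phi(B)\supseteq\Phi(A)\cup\{1,c\}$. Since $\Phi(A)\subseteq L$ and $|\Phi(B)|=|\Phi(A)|+1$, we get $1\in\Phi(A)$.
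\end{proof}

\begin{lemma}\label{lem:pairs}
If $|G|\ge6$, then all two-element sets are fixed, and so are all three-element subsets of Klein four-subgroups.
\end{lemma}

\begin{proof}
Each two-element set is a translate of some $P_b:=\{1,b\}$, and $P_b$ is fixed when $b^2=1$, being a subgroup.

\textsc{Case 1}: $G$ has a proper subgroup $L$ with $|L|\ge3$. Put $D:=L\setminus\{1\}$, and let $b\notin L$ with $b^2\ne1$. Choose $u\in D$, taking $u=b^{-2}$ if $b^2\in L$. Then $D$ is a right marker of $D\cup\{ub\}$. The latter set is a right marker of $DP_b$, because $Dh\subseteq DP_b$ forces $h\in\{1,b\}$, while $ub^2\notin DP_b$. Consequently,
\[
\Phi(D)\subseteq\Phi(D)\Phi(P_b).
\]
As $L$ is invariant, $\Phi(D)$ is the complement of a point in $L$, and the two-element set $\Phi(P_b)$ is not contained in $L$. So $\Phi(P_b)\cap L=\{p\}$ with $\Phi(D)\subseteq\Phi(D)p$, and $p=1$. The same argument for $b^{-1}$ gives $b\in\Phi(P_{b^{-1}})b=\Phi(P_b)$. Thus $P_b$ is fixed for all $b\notin L$.

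Now let $a\in L$ with $a^2\ne1$, and take $c\notin L$. If $c^2\ne1$, then $P_a$ is fixed by Lemma~\ref{lem:outside}. If $c^2=1$, then $P_cP_a=P_cP_{ca}$ is fixed, and intersecting $P_c\Phi(P_a)=P_cP_a$ with $L$ gives $\Phi(P_a)=P_a$.

\textsc{Case 2}: there is no such subgroup. Then $G$ does not have exponent $2$, so it is cyclic, and its order must be a prime $p\ge7$. Identify $G$ with $\mathbb Z/p\mathbb Z$ so that a given non-zero element becomes $1$. Write $\Phi(\{0,1\})=t+\{0,d\}$ and $B:=\Phi(\{0,2\})$. The set
\[
I:=\{0,1,2,3\}=\{0,1\}+\{0,1\}+\{0,1\}=\{0,1\}+\{0,2\}
\]
has image $3t+\{0,d,2d,3d\}$, which forces $B=2t+\{0,2d\}$. In each of the chains $\{0,2\}\subset\{0,2,3\}\subset I$ and $\{1,3\}\subset\{0,1,3\}\subset I$, every term is a marker of the next. Hence $B$ and $B+1$ lie in $\Phi(I)$. This gives $\{2t,2t+1\}=\{3t,3t+d\}$, that is, $t+\{0,d\}=\{0,1\}$.

It remains to consider a Klein four-subgroup $V$. Lemma~\ref{lem:outside} applies to its three-element subsets unless $G$ has exponent $2$. In that case $V$ lies in a subgroup $L$ of order $8$. By Proposition~\ref{prop:markers}, $\Phi$ translates all seven-element subsets of $L$ by some $z$, and all three-element subsets of a four-subgroup $W\subset L$ by some $t_W\in W$. For distinct four-subgroups $W=\langle a,b\rangle$ and $W'=\langle a,c\rangle$, we have $\{1,a,b\}\{1,a,c\}=L\setminus\{abc\}$, so $t_Wt_{W'}=z$. Comparison with a third four-subgroup shows that all the $t_W$ are equal. They lie in every $W$, so they are trivial.
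\end{proof}

\begin{lemma}\label{lem:finite}
If $|G|\ge6$, then every finite set is fixed.
\end{lemma}

\begin{proof}
Let $X$ be a counterexample of least size, so that $|X|\ge3$, and take $\Phi\in\Gamma$ and $x\in X\setminus\Phi(X)$. Let $y\in X\setminus\{x\}$. The fixed set $X_y:=X\setminus\{y\}$ contains $x$, so it is not a left marker of $X$. Thus $hX_y\subseteq X$ for some $h\ne1$. For any such $h$, the fixed set $\{1,h\}X_y$ cannot be $X$, so $hX_y=X_y$. Therefore
\[
X\cup\{hy\}=\{1,h\}X=\{1,h\}(X\setminus\{x\})
\]
is fixed and equals $\{1,h\}\Phi(X)$. It follows that $\Phi(X)\setminus X=\{hy\}$.

After a right translation, we may assume that $\Phi(X)\setminus X=\{1\}$. Then $h=y^{-1}$, and $y^2=1$ because $h^{-1}$ may be used in place of $h$. So $L:=X\cup\{1\}$ satisfies $yL=L$ for all $y\in L\setminus\{x\}$. As $x=y(yx)$ for $y\in X\setminus\{x\}$, also $xL=L$. Hence $L$ is a subgroup. It has exponent $2$, since elements of larger order come in pairs, and $|L|\ge8$ by Lemma~\ref{lem:pairs}. A three-element set $F\subset L$ has trivial stabilizer, so $X=F(L\setminus F^{-1})$. Both factors are smaller than $X$ and hence fixed, a contradiction.
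\end{proof}

\begin{lemma}\label{lem:patterns}
Let $G$ be infinite, $X\in\PP(G)$, and $P,F\in\Pf(G)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X$ contains no left translate of $P$, then $X\cup P$ is fixed.
\item If $xF\subseteq(X\setminus\{x\})F$ for some $x\in X$, then $XF$ is fixed.
\end{enumerate}
The left-right duals hold as well.
\end{lemma}

\begin{proof}
First, any set $Z$ with a finite left marker $Q$ is fixed. Indeed, for each $z\in Z$, the fixed set $Q\cup\{z\}$ is a left marker of $Z$, so $Z\subseteq\Phi(Z)$. Since $Q$ is a left marker of $\Phi(Z)$, the same argument for $\Phi^{-1}$ gives equality.

(i) We may assume that $Y:=X\cup P$ is infinite. If $hP\subseteq Y$, then $hP$ meets $P$, so there are only finitely many such $h$. Choose a finite $Q\subseteq Y$ for which $L:=\{h:hQ\subseteq Y\}$ is as small as possible. Then $L=\{h:hY\subseteq Y\}$ is a finite submonoid, hence a subgroup. Take $y\in Y\setminus LQ$. The set $Z:=(Y\setminus Ly)\cup\{y\}$ has the left marker $Q\cup\{y\}$, so $Y=LZ$ is fixed.

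(ii) Choose a finite $Q\subseteq X$ with $x\in Q$ and $xF\subseteq(Q\setminus\{x\})F$. As $F$ is finite, Zorn's lemma gives a minimal $Y\subseteq X$ with $YF=XF$. By minimality, $Y$ contains no left translate of $Q$. So $XF=(Y\cup Q)F$ is fixed by (i).
\end{proof}

\begin{proposition}\label{prop:groups}
For a group $G$, the group $\Gamma$ is trivial if and only if $|G|\notin\{3,4,5\}$.
\end{proposition}

\begin{proof}
Triviality is clear for $|G|\le2$, and follows from Lemma~\ref{lem:finite} for finite $G$ of order at least $6$. Let $G$ be infinite. Using translations and $\Phi^{-1}$, it suffices to show that $1\notin X$ implies $1\notin\Phi(X)$ for infinite $X$.

Suppose $X$ contains a left translate of every finite set. If $2\le|F|<\infty$, then $xFF^{-1}\subseteq X$ for some $x$, so $XF$ is fixed by Lemma~\ref{lem:patterns}(ii). If $X\ne C$, choose $a\ne1$ with $a^{-1}\notin X$. Then $\Phi(X)\subseteq\Phi(X)\{1,a\}=X\{1,a\}$, which omits $1$. The set $C$ itself is fixed by the same observation applied to a cofinite set: $C=F^*F$, where $F=\{1,a\}$ with $a^2\neq1$ or, if $G$ has exponent $2$, $F$ is any three-element set.

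Suppose instead that $X$ contains no left translate of some finite $P$, which we may take to omit $1$. By Lemma~\ref{lem:patterns}(i), $X\cup P$ is fixed, so we are done if $X$ is a left marker of $X\cup P$. Otherwise $hX\subseteq X\cup P$ for some $h\ne1$, and in particular $1\notin\{1,h\}X$. All but finitely many $x\in X$ satisfy $hx,h^2x\in X$, and $\{1,h\}hx\subseteq\{1,h\}\{x,h^2x\}$. By the dual of Lemma~\ref{lem:patterns}(ii), $\{1,h\}X$ is fixed. It therefore contains $\Phi(X)$, and $1\notin\Phi(X)$.

For completeness, here are non-trivial members of $\Gamma$ in the remaining cases (cf.\ \cite{B77}).

If $G$ has order $3$ or is the Klein four-group, translate the sets of size $|G|-1$ by a given $z\ne1$ and fix the rest. These sets are not products of two non-singletons, and their product with any non-singleton is $G$.

If $G=\mathbb Z/4\mathbb Z$, translate the sets $\{x,x+1\}$ by $2$ and fix the rest. The translations cancel in a sum of two such sets, and every other non-singleton contains a coset of $\{0,2\}$.

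If $G=\mathbb Z/5\mathbb Z$, each non-empty proper subset is uniquely of the form $c+X$ with $X=-X$. Send it to $c+\{2x:x\in X\}$, and fix $G$.
\end{proof}

\section{Inverse semigroups: order ideals}\label{sec:ideals}

Let $S$ be an inverse semigroup. We call a subgroup $G$ of $S$ a \evid{top subgroup} if $xy\in G$ implies $x,y\in G$, that is, if $S\setminus G$ is empty or an ideal. The elements of a top subgroup are maximal in $S$, so $X\dn\cap G=X\cap G$ for all $X$.

In the next two lemmas, $\Phi\in\Gamma$, and either $\DD=\PP(S)$, or $S$ is locally finite and $\DD=\Pf(S)$. In both cases, the inverse subsemigroup $\langle X\rangle$ generated by a set $X\in\DD$ belongs to $\DD$. In particular, every subgroup is invariant, by Proposition~\ref{prop:subs}. We set $\Phi(\emptyset):=\emptyset$.

\begin{lemma}\label{lem:top}
If $G$ is a top subgroup, then $\Phi(X)\cap G=\Phi(X\cap G)$ for all $X\in\DD$.
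\end{lemma}

\begin{proof}
Let $e$ be the identity of $G$, and suppose that $A:=X\cap G\ne\emptyset$. Put $I:=\langle eXe\rangle\setminus G$. Then $M:=\{e\}\cup I$ is an inverse subsemigroup, so it is fixed. Since $aI=I$ for all $a\in A$, we have $eXeM=A\cup I=AM$. Apply $\Phi$ and intersect with $G$ to get $\Phi(X)\cap G=\Phi(A)$. The same statement for $\Phi^{-1}$ shows that $\Phi(X)$ misses $G$ if $X$ does.
\end{proof}

Call an idempotent $e$ \evid{detectable} if $e\in\Psi(X)$ for all $\Psi\in\Gamma$ and all $X\in\DD$ with $e\in X\subseteq eSe$. If $e=\dd(s)$ is detectable, then \eqref{eq:corner} and $\Phi(s^{-1}Xe)=s^{-1}\Phi(X)e$ give
\begin{equation}\label{eq:detect}
s\in X\dn\iff s\in\Phi(X)\dn,\qquad\text{for all }X\in\DD .
\end{equation}

\begin{lemma}\label{lem:nontop}
If $s$ lies in no top subgroup, then \eqref{eq:detect} holds.
\end{lemma}

\begin{proof}
We show that $e:=\dd(s)$ is detectable. If $\dd(a)=e$ and $\rr(a)=e'$, then $x\mapsto axa^{-1}$ is an isomorphism $eSe\to e'Se'$ whose action on sets commutes with $\Gamma$. So $e$ may be replaced by any idempotent in its Green $D$-class.

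\textsc{Case 1}: one of these idempotents is not maximal in $\EE(S)$. We may assume $e<e_1\in\EE(S)$. Let $e\in X\subseteq eSe$, and put $Y:=\{e_1\}\cup X$ and $M:=\{e_1\}\cup\langle X\rangle$. Then $M$ is fixed, $Ye_1=Y$, and $YM=M$. Hence $\Phi(Y)\subseteq\Phi(Y)M=M$. As $\langle X\rangle$ is a proper ideal of $M$, it follows that $e_1\in\Phi(Y)$. Thus $e\in\Phi(Y)e=\Phi(Ye)=\Phi(X)$.

\textsc{Case 2}: all of them are maximal in $\EE(S)$, and hence in $S$. Let $G$ be the maximal subgroup at $e$. If $xy\in G$, then $\rr(x)=e=\dd(y)$ by maximality. If $e$ were the only idempotent in its class, $G$ would thus be a top subgroup containing $s$. So there is $a\in S$ with $\dd(a)=e\ne\rr(a)$. However, $e$ is the only idempotent of the class that lies in $eSe$, so $G$ is a top subgroup of $eSe$. Note that $ea$ and $a^{-1}e$ lie in $eSe\setminus G$, because $e\,\rr(a)\ne e$.

Let $e\in X\subseteq eSe$, and put $Y:=\{e\}\cup aX$ and $Z:=\{e,a^{-1}\}$. The sets
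\[
Ze=\{e,a^{-1}e\},\qquad eY=\{e\}\cup eaX,\qquad ZY=\{a^{-1}e\}\cup eaX\cup X
\]
lie in $eSe$ and meet $G$ in $\{e\}$, $\{e\}$, and $X\cap G$, respectively. By Lemma~\ref{lem:top} for $eSe$, both $\Phi(Z)e$ and $e\Phi(Y)$ contain $e$. Since $e$ is maximal in $S$, so do $\Phi(Z)$ and $\Phi(Y)$. Therefore $e\in\Phi(ZY)\cap G=\Phi(X)\cap G$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $H$ be an inverse semigroup.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every semigroup $K$ and isomorphism $\Phi\colon\PP(H)\to\PP(K)$, there is an isomorphism $g\colon H\to K$ with $\Phi(\{x\})=\{g(x)\}$ for all $x\in H$. If $s\in H$ lies in no exceptional subgroup, then
\[
s\in X\dn\iff g(s)\in\Phi(X)\dn,\qquad\text{for all }X\in\PP(H).
\]
\item If $H$ has no exceptional subgroup, then $\Phi(X)\dn=g[X]\dn$ for all $X\in\PP(H)$, and $\Phi(X)=g[X]$ whenever $X$ is an order ideal.
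\item If $H$ has an exceptional subgroup, then some automorphism of $\PP(H)$ fixes all singletons and maps some order ideal to a different one.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition~\ref{prop:onto}, we may assume that $K=H$ and $\Phi\in\Gamma$. By Lemmas~\ref{lem:top} and~\ref{lem:nontop}, it remains to show that every non-empty subset $A$ of a non-exceptional top subgroup $G$ is fixed. If $|G|\notin\{3,4,5\}$, this is Proposition~\ref{prop:groups}. Otherwise $x\mapsto xf$ is injective on $G$ for some idempotent $f$ strictly below the identity of $G$. For $a\in A$, the element $af$ is not maximal, so it lies in no top subgroup. Lemma~\ref{lem:nontop} gives $af\le b$ for some $b\in\Phi(A)\subseteq G$. Then $af=bf$, so $a=b$. Hence $A\subseteq\Phi(A)$, and the same argument for $\Phi^{-1}$ gives equality.

(ii) The first assertion follows from (i). For the second, keep the above normalization. As $\EE(H)$ is fixed, $\Phi(X\dn)=\Phi(X)\EE(H)=\Phi(X)\dn=X\dn$.

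(iii) Let $G$ be exceptional, with identity $e$. By Proposition~\ref{prop:groups}, there is an automorphism $\phi\ne\mathrm{id}$ of $\PP(G)$ that fixes all singletons. With $\phi(\emptyset):=\emptyset$, define a permutation of $\PP(H)$ by
\[
\Phi(X):=\phi(X\cap G)\cup(X\setminus G).
\]
As $G$ is a top subgroup, $\Phi$ is an automorphism provided that $\phi(A)y=Ay$ and $y\phi(A)=yA$ for all $A\in\PP(G)$ and $y\notin G$.

We check the first identity, the second being symmetric. Put $f:=e\,\rr(y)<e$. The subgroup $N:=\{x\in G:x\ge f\}$ is non-trivial, because $x\mapsto xf$ is not injective on $G$. So $N$ has index at most $2$, and $AN$ is either $G$ or a coset of $N$. Hence $\phi(A)N=\phi(AN)=AN$. Since $Ny=Nfy=\{ey\}$, we obtain $\phi(A)y=\phi(A)Ny=ANy=Ay$.

Finally, choose $A$ with $\phi(A)\ne A$. Then $\Phi(A\dn)=\phi(A)\dn\ne A\dn$.
\end{proof}

\section{Inverse monoids: arbitrary sets}\label{sec:monoids}

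Theorem~\ref{thm:main} controls the maximal elements of a set. To reach the others, we multiply by submonoids of idempotents. A membership test in the same spirit is used for numerical monoids in \cite[Lemma 3.2]{TW}.

\begin{lemma}\label{lem:test}
Let $S$ be an inverse monoid, let $\DD$ be $\PP(S)$ or $\Pf(S)$, and let $\Phi\in\Gamma$, $X\in\DD$, and $s\in\Phi(X)\dn$. Suppose that $X$ contains every $t\in X\dn$ with $\rr(t)=\rr(s)$ and $\dd(t)\ge\dd(s)$. Then $s\in\Phi(X)$.
\end{lemma}

\begin{proof}
Put $f:=\dd(s)$ and $f':=\rr(s)$. As $t$ ranges over $f'X$, let $Z$ be the submonoid generated by those $\rr(t)$ that are strictly below $f'$, and $Y$ the submonoid generated by those $\dd(t)$ with $\dd(t)\not\ge f$. Both are subsemilattices in $\DD$, so they are fixed.

If $t=f'x$ with $x\in X$, then $t=\rr(t)x=x\,\dd(t)$, and the hypothesis gives $t\in ZXY$. Hence $Z\{1,f'\}XY=ZXY$. Applying $\Phi$, we get
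\[
s\in f'\Phi(X)\subseteq Z\Phi(X)Y .
\]
Write $s=zwy$ accordingly. Then $z\ge f'$ and $y\ge f$, so $z=y=1$ and $s=w\in\Phi(X)$.
\end{proof}

\begin{theorem}\label{thm:monoids}
Let $H$ be an inverse monoid without exceptional subgroups. Suppose that each idempotent $f\ne1$ satisfies at least one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the only $u\in H$ with $\dd(u)=f\le\rr(u)$ is $u=f$;
\item the maximal subgroup at $f$ is trivial, and there is a least idempotent strictly above $f$;
\item some unit of prime order does not commute with $f$.
\end{enumerate}
Then every isomorphism $\PP(H)\to\PP(K)$, with $K$ an arbitrary semigroup, is induced. In particular, $\operatorname{Aut}\PP(H)\cong\operatorname{Aut}H$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we have $\Phi(X)\dn=X\dn$ for all $\Phi\in\Gamma$, and we must show that $\Gamma$ is trivial. Fix $s\in H$ and put $f:=\dd(s)$. As $\Gamma$ is a group, it suffices to prove one of the two implications between $s\in X$ and $s\in\Phi(X)$, for all $X$ and $\Phi$. If $f=1$, then $s$ is maximal in $H$ and both are clear.

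\textsc{Case} (a). Let $s\in X$. If $\rr(t)=\rr(s)$ and $\dd(t)\ge f$, then $u:=t^{-1}s$ has $\dd(u)=f\le\dd(t)=\rr(u)$. So $u=f=\dd(t)$ and $s=tu=t$. Lemma~\ref{lem:test} gives $s\in\Phi(X)$.

\textsc{Case} (b). Let $s\in X$, and let $e$ be the least idempotent strictly above $f$. Then $s\in Xe$. Suppose that $t\in(Xe)\dn$, $\rr(t)=\rr(s)$, and $\dd(t)\ge f$. Either $\dd(t)=e$, and then $t\in Xe$; or $\dd(t)=f$, and then $t=s$, because $t^{-1}s$ lies in the maximal subgroup at $f$. By Lemma~\ref{lem:test}, $s\in\Phi(Xe)$, so $s=xe$ for some $x\in\Phi(X)$. Now $\dd(x)e=f$ forces $\dd(x)=f$, and $x=s$.

\textsc{Case} (c). Let $v$ be such a unit and $V:=\langle v\rangle$. For $u\in V\setminus\{1\}$ we have $u^{-1}fu\not\ge f$; otherwise iteration would give $u^{-1}fu=f$, although $u$ generates $V$. Consider the submonoid
\[
Y:=\{1\}\cup\{y\in H:\dd(y)\not\ge f\}.
\]
Since $\Phi(Y)\dn=Y\dn=Y\cup\EE(H)$, the set $\Phi(Y)$ is a submonoid contained in $Y\cup\EE(H)$. If an idempotent $p$ lies in $\Phi(Y)$, then $\Phi(Y)\{1,p\}=\Phi(Y)$, so $Y\{1,p\}=Y$ and $p\in Y$. Hence $1\in\Phi(Y)\subseteq Y$.

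Suppose that $s\in\Phi(X)\setminus X$, and put $X_0:=X\setminus sV$. There is $x\in X$ with $x>s$, and $x\in X_0$ because $\dd(x)>f$. For $u\in V\setminus\{1\}$, we have $su=x(fu)\in X_0Y$. Thus $XY=X_0Y$, and so $s\in\Phi(X)\Phi(Y)=\Phi(X_0)\Phi(Y)$. As $\Phi(Y)\subseteq Y$, this implies $s\in\Phi(X_0)$.

Let $W:=\Phi(X_0)V$ and $W_0:=\{w\in W:w\not>s\}$. The elements $w$ and $wv$ cannot both lie above $s$: from $wf=wvf=s$ we would get $f=\dd(w)vf\le v$, and then $vf=f=fv$. Hence $W_0V=W$. Since $s$ is a maximal element of $W_0$ and $V$ is fixed,
\[
s\in\Phi^{-1}(W_0)\subseteq\Phi^{-1}(W_0)V=\Phi^{-1}(W)=X_0V .
\]
This contradicts $X_0\cap sV=\emptyset$.
\end{proof}

Call an inverse semigroup \evid{thin} if $\dd(u)\le\rr(u)$ holds only for idempotent $u$. A non-idempotent $u$ with $\dd(u)\le\rr(u)$ generates, as an inverse semigroup, a non-trivial cyclic group or a bicyclic monoid. So thinness means that there is no non-trivial subgroup and no bicyclic subsemigroup. Semilattices, free inverse monoids, and finite aperiodic inverse semigroups are thin.

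\begin{corollary}\label{cor:examples}
Every isomorphism $\PP(H)\to\PP(K)$ is induced if $H$ is a thin inverse monoid, the bicyclic monoid, a polycyclic monoid, or the symmetric inverse monoid on a finite or infinite set.
\end{corollary}

\begin{proof}
The only possible top subgroup of a monoid is its group of units, which here never has order $3$, $4$, or $5$. Condition (a) holds throughout a thin monoid, and for a zero element. The remaining idempotents $f\ne1$ satisfy (b) in the bicyclic and polycyclic monoids. In the symmetric inverse monoid they satisfy (c), as is shown by a transposition of a point in the domain of $f$ with a point outside it.
\end{proof}

\begin{corollary}\label{cor:semilattices}
If $S$ is a semilattice, then $\Gamma$ consists exactly of the permutations $\Phi$ of $\PP(S)$ that fix every product $XY$ and satisfy $\Phi(X)e=Xe$ for all $X\in\PP(S)$ and $e\in S$.
\end{corollary}

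\begin{proof}
If $\Phi\in\Gamma$, then $\Phi(X)e=\Phi(Xe)=Xe$, by Corollary~\ref{cor:examples} for the thin monoid $eSe$. Any map with this property satisfies $\Phi(X)\Phi(Y)=XY$, so it is a homomorphism if and only if it fixes all products. Singletons are products, and the claim follows.
\end{proof}

We turn to the limits of these results.

\begin{example}\label{ex:clifford}
Let $\Lambda$ be the semilattice, under intersection, of the subsets of $\{1,2,3,4\}$ of size at most $2$, and let $\Lambda_2$ consist of those of size $2$. For a non-trivial group $G$, let $S$ be the Clifford monoid obtained by adjoining an identity to $G\times\Lambda$. It has no exceptional subgroup. Put
\[
A:=G\times\Lambda_2,\qquad A':=A\cup\{(1_G,\emptyset)\},\qquad Z:=G\times\{\emptyset\}.
\]
If $X\ne\{1\}$, then $AX$ and $XA$ contain the ideal $Z$, so $AX=A'X$ and $XA=XA'$.

Suppose that $XY\in\{A,A'\}$ with $X,Y\ne\{1\}$. By symmetry we may assume $1\notin X$, and then $X$ meets $G\times\{m\}$ for every $m\in\Lambda_2$. No element of $XY$ has a one-element set as its second coordinate, so $Y\subseteq\{1\}\cup Z$. But then $A\subseteq X$ and $Z\subseteq XY$, which is impossible as $|G|\ge2$. Hence the transposition of $A$ and $A'$ is an automorphism of $\PP(S)$. It fixes all singletons, so it is not induced.

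Similarly, $\Lambda_2$ and $\Lambda_2\cup\{\emptyset\}$ are not products in $\PP(\Lambda)$ and have the same product with every element of $\Lambda$. So the identity element cannot be dispensed with in Corollary~\ref{cor:examples}.
\end{example}

\begin{corollary}\label{cor:varieties}
Let $\mathcal V$ be a variety of inverse monoids. All isomorphisms $\PP(H)\to\PP(K)$ with $H\in\mathcal V$ are induced if and only if either $\mathcal V$ contains no non-trivial group, or $\mathcal V$ consists of groups and contains none of order $3$, $4$, or $5$.
\end{corollary}

\begin{proof}
Varieties of groups are covered by Propositions~\ref{prop:onto} and~\ref{prop:groups}. If $\mathcal V$ contains no non-trivial group, its members are thin, because the bicyclic monoid maps onto $\mathbb Z$; so Corollary~\ref{cor:examples} applies. In the remaining case, $\mathcal V$ contains a group $G$ of prime order and the two-element semilattice. It then contains the finite monoid of Example~\ref{ex:clifford}, which embeds in the product of $G$ and four copies of that semilattice.
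\end{proof}

Non-trivial subgroups are not the only obstruction. Applied to the bicyclic monoid, the next result gives a counterexample all of whose subgroups are trivial.

\begin{proposition}\label{prop:counter}
Every inverse semigroup $T$ that is not thin is an ideal of an inverse monoid $S$ with trivial group of units, such that all non-trivial subgroups of $S$ lie in $T$ and $\PP(S)$ has a non-induced automorphism.
\end{proposition}

\begin{proof}
Fix a non-idempotent $t\in T$ with $f:=\dd(t)\le\rr(t)$. Let $B$ be the semigroup consisting of $0$ and the matrix units $E_{i,j}$ with $i,j\in T\times\{1,2,3\}\times\{0,1\}$. In $T\times B$, identify $T$ with $T\times\{0\}$, write $\bar y$ for the first coordinate of $y$, and put
\[
a_{w,n}:=\bigl(w,E_{(w,n,0),(w,n,1)}\bigr)\qquad(w\in T,\ n\in\{1,2,3\}).
\]
Let $S$ consist of an adjoined identity, of $T$, and of $a$, $a^{-1}$, $\dd(a)$, $\rr(a)$ for every $a=a_{w,n}$. This is an inverse monoid with the stated structural properties. The only factorizations of $a=a_{w,n}$ into two factors are $1\cdot a$, $\rr(a)\cdot a$, $a\cdot1$, and $a\cdot\dd(a)$.

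Put $L:=\{y\ne1:\dd(\bar y)\ge f\}$ and $R:=\{y\ne1:\rr(\bar y)\ge f\}$, and let $A$ be the set of all $a_{w,n}$ in $L\cup R$. Given $y\ne1$ and $w\in T$, we have $a_{w,n}y=w\bar y$ for some $n$. Taking $w=f$, and then $w=f\bar y^{-1}$ and $w=t\bar y^{-1}$, we find
\begin{equation}\label{eq:fill}
fy\in Ay\quad\text{for all }y\ne1,\qquad\qquad f,t\in(A\cap R)y\quad\text{for all }y\in L .
\end{equation}
Dually, $yf\in yA$ for $y\ne1$, and $f,t^{-1}\in y(A\cap L)$ for $y\in R$. Define
\[
\CC:=\{X\in\PP(S):\ 1\notin X,\ \ A\subseteq X,\ \ X\cap L\cap R\subseteq A\cup\{f\}\}.
\]
No member of $\CC$ contains $t$ or $t^{-1}$. Let $\Psi$ be the involution of $\PP(S)$ that sends each $X\in\CC$ to its symmetric difference with $\{f\}$ and fixes all other sets, including the singletons. We show that $\Psi$ is multiplicative.

Call a pair $(X,Y)$ \emph{special} if $X\in\CC$, $1\in Y$, and $Y\cap L=\emptyset$; or, dually, if $Y\in\CC$, $1\in X$, and $X\cap R=\emptyset$. In the first case, $XY=X\cup X(Y\setminus\{1\})$. The second term misses $L\cup\{1\}$ and, by \eqref{eq:fill}, does not depend on whether $f\in X$. So $XY\in\CC$ and $\Psi(XY)=\Psi(X)\Psi(Y)$. The dual case is the same.

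Conversely, we claim that $XY\in\CC$ only if $(X,Y)$ is special. Let $XY\in\CC$. If neither factor contained $1$, two of the three elements $a_{t,n}$ would arise from factorizations of the same type, and a cross product would give $t\in XY$. So exactly one factor contains $1$, say $Y$, and $X\subseteq XY$. For $a\in A\cap R$, the element $\rr(a)$ lies in $L\cap R$ but not in $A\cup\{f\}$, so it is not in $X$; hence $a\in X$. By \eqref{eq:fill}, $Y\cap L=\emptyset$. Therefore $X\cap L=XY\cap L$ and $X\in\CC$, as claimed.

Finally, let $(X,Y)$ be non-special, so that $\Psi(XY)=XY$. If $X\in\CC$, then $1\notin Y$ or $Y$ meets $L$. In either case \eqref{eq:fill} gives $fY\subseteq AY$, so $\Psi(X)Y=XY$. This equality is trivial if $X\notin\CC$. The dual argument, applied to the non-special pair $(\Psi(X),Y)$, yields $\Psi(X)\Psi(Y)=XY$.
\end{proof}

\section{The finitary case}\label{sec:finitary}

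Theorem~\ref{thm:main} does not carry over to $\Pf(H)$ as it stands. Non-induced automorphisms of $\Pf(\mathbb Z)$ are well known \cite{B84,TW25}, and one of them extends to $H=\mathbb Z\times T$ for any inverse semigroup $T$: shift the first coordinates of each finite set by the diameter of its projection to $\mathbb Z$. Under further hypotheses, the conclusions do survive.

\begin{theorem}\label{thm:finitary}
Let $H$ and $K$ be inverse semigroups, $\Phi\colon\Pf(H)\to\Pf(K)$ an isomorphism, and $g\colon H\to K$ the isomorphism of Theorem~\ref{thm:LT}(ii).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H$ is thin, or is locally finite and has no exceptional subgroup, then $\Phi(X)\dn=g[X]\dn$ for all $X\in\Pf(H)$.
\item If $H$ is a thin monoid, then $\Phi$ is induced.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $K=H$, $\DD=\Pf(H)$, and $\Phi\in\Gamma$.

(i) If $H$ is locally finite, Lemmas~\ref{lem:top} and~\ref{lem:nontop} are available, and the proof of Theorem~\ref{thm:main}(i) needs only one change. For a finite subset $A$ of an infinite top subgroup $G$, apply Proposition~\ref{prop:groups} to a finite subgroup of $G$ of order at least $6$ that contains $A$.

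Let $H$ be thin, $e\in\EE(H)$, and $X\in\Pf(eHe)$ with $e\notin X$. Each $x\in X$ has $\dd(x)<e$, for otherwise thinness applied to $x^{-1}$ gives $x=e$. Let $F$ be the finite semilattice generated by these $\dd(x)$. Then $X(F\cup\{e\})=XF$, and both $F$ and $F\cup\{e\}$ are fixed. Hence $\Phi(X)\subseteq\Phi(X)F$, which omits $e$. As this holds for every member of $\Gamma$, each idempotent is detectable, and \eqref{eq:detect} holds for all $s$.

(ii) Let $s\in X$. By (i), $s\in\Phi(X)\dn$. As in Case (a) of the proof of Theorem~\ref{thm:monoids}, Lemma~\ref{lem:test} gives $s\in\Phi(X)$. Using $\Phi^{-1}$ as well, we obtain $\Phi(X)=X$.
\end{proof}

\begin{corollary}
Let $\mathcal V$ be a variety of inverse monoids that does not consist of groups. All isomorphisms $\Pf(H)\to\Pf(K)$ with $H,K\in\mathcal V$ are induced if and only if $\mathcal V$ contains no non-trivial group.
\end{corollary}

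\begin{proof}
Argue as for Corollary~\ref{cor:varieties}, with Theorem~\ref{thm:finitary}(ii) in place of Corollary~\ref{cor:examples}. The counterexample used there is finite.
\end{proof}

\end{document}
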